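# The price of universality on large alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a label-invariant classifier, designed for a known pair of discrete distributions, reaches error δ with n samples. We prove that a classifier that knows nothing about the pair needs, in the worst case,
$$\Theta\Big(n+\frac{n^{7/6}}{\sqrt{\log(1/\delta)}}\Big)$$
samples to do the same. The same answer holds for closeness testing. This closes the gap between $n^{7/6}$ and $n^{3/2}$ left by Acharya et al. in 2012. The main tool is a way of rounding symbol counts to $O(n^{1/3})$ values. It also shows that the worst-case redundancy of patterns is $\Theta(n^{1/3})$, and it sharpens the general guarantee for profile maximum likelihood.

## 1. Background and results

Wagner, Viswanath and Kulkarni [1] study sources whose alphabet is too large for the source to be learned. They ask how to estimate the probability of an observed string, and how to decide which of two unknown sources produced a test string. Their methods assume that all letter probabilities are of order $1/n$. They leave open the problem of finding a direct classifier with optimal error.

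We make no assumption on the sources. All distributions are on $\mathbb N$, procedures may be randomized, and logarithms are natural. The letters $c,C$ denote positive absolute constants that may change from line to line. We write $L=\log(1/\delta)$.

### Classification and closeness testing

We use the competitive formulation of [2, 3]. The *pattern* of a string records which of its positions carry equal symbols. A procedure is *symmetric* if it depends only on the pattern of its concatenated input.

A *classifier* receives independent samples $X\sim p^n$, $Y\sim q^n$ and $Z$, and decides whether $Z\sim p^n$ or $Z\sim q^n$. Its error on $(p,q)$ is the larger of its two error probabilities.

A *closeness test* receives two samples of length $n$. It has error at most δ on $(p,q)$ if it says "different" with probability at least $1-\delta$ under $(p,q)$, and at most δ under every pair $(u,u)$.

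Call $(p,q)$ **$(n,\delta)$-classifiable** if some symmetric classifier, which may be tailored to $(p,q)$, has error at most δ with samples of length $n$. Define **$(n,\delta)$-distinguishable** in the same way with closeness tests. A distinguishable pair is classifiable, because one can run the test on $(X,Z)$.

Let $N_{\rm cl}(n,\delta)$ be the least sample length with which a single classifier has error at most δ on all $(n,\delta)$-classifiable pairs. Define $N_{\rm ct}(n,\delta)$ likewise for closeness tests and distinguishable pairs.

**Previous results.** At constant δ, Acharya, Das, Jafarpour, Orlitsky, Pan and Suresh [3] proved that both quantities lie between $n^{7/6}$ and $n^{3/2}$, up to logarithmic factors. I know of no later improvement. For closeness testing, [2] gives a near-optimal test when $\delta\le\exp(-14n^{2/3})$.

Other work uses different benchmarks. It treats the worst case given the alphabet size and a separation [4–7], or local minimax rates [8, 9], or testing against a known uniform distribution [10].

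**Theorem 1.** *Let $c_0=10^{-6}$. Uniformly over $n$ and $e^{-c_0n}\le\delta\le1/3$,*
$$N_{\rm cl}(n,\delta)\asymp N_{\rm ct}(n,\delta)\asymp n+\frac{n^{7/6}}{\sqrt{\log(1/\delta)}} .$$

At constant error the answer is thus $\Theta(n^{7/6})$, with no logarithmic factor. Universality costs only a constant factor exactly when $\log(1/\delta)=\Omega(n^{1/3})$. The upper bounds come from one statistic that does not depend on $n$ or δ.

**Theorem 2.** *For every $N$ there is a positive, symmetric, randomized statistic $S_N$ of two samples of length $N$, computable in $O(N\log^2N)$ real-number operations, with the following properties.*

1. *Under every pair $(u,u)$, $\mathbb E S_N\le1$.*
2. *Suppose $(p,q)$ is $(n,\delta)$-classifiable, $e^{-n}\le\delta\le1/3$, and $N\ge C(n+n^{7/6}/\sqrt L)$. Then $\Pr(S_N\le2/\delta)\le\delta/2$ under $(p,q)$.*

The universal test says "different" if $S_N>2/\delta$. The universal classifier assigns $Z$ to $X$ if $S_N(X,Z)<S_N(Y,Z)$, and otherwise to $Y$. Classifiability is symmetric in $p$ and $q$, so Theorem 2 and Markov's inequality show that both have error at most δ.

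In particular, if a tailored symmetric classifier reaches error $e^{-\beta n}\le 1/3$ with $\beta\le1$, this parameter-free classifier reaches it with $Cn$ samples. This answers the error-exponent question of [1] up to an absolute constant factor in the sample length.

### Sequence probabilities

The label-free form of sequence probability estimation is to assign probabilities to patterns. The *pattern redundancy* is
$$R_n=\min_Q\ \sup_{p,\psi}\ \log\frac{P_p(\psi)}{Q(\psi)},$$
where ψ ranges over patterns of length $n$ and $Q$ over distributions on them.

Orlitsky, Santhanam and Zhang [11] proved $\Omega(n^{1/3})\le R_n\le O(n^{1/2})$. Acharya et al. [12] lowered the upper bound to $n^{1/3}$ times a power of $\log n$.

**Theorem 3.** *$R_n\le Cn^{1/3}$. Hence, by [11], $R_n=\Theta(n^{1/3})$.*

The *profile* φ of a sample is the multiset of its nonzero symbol counts. Given a class $\mathcal P$ of distributions, the *profile maximum likelihood* estimate $p_\varphi$ is a maximizer of $P_p(\varphi)$ over $\mathcal P$. We assume that it exists.

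**Theorem 4.** *Let $f$ map $\mathcal P$ to a metric space. Suppose that, for every $p\in\mathcal P$, a given estimator based on the profile of $n$ samples is within ε of $f(p)$ with probability at least $1-\delta$. Then for all $p\in\mathcal P$ and $\alpha\in(0,1)$,*
$$\Pr\nolimits_p\big(\operatorname{dist}(f(p_\varphi),f(p))>2\varepsilon\big)\le\delta^{1-\alpha}\exp(C_\alpha n^{1/3}).$$

The earlier bounds were $\delta e^{3\sqrt n}$ [13] and $\delta^{1-\alpha}\exp(C_\alpha n^{1/3+\alpha})$ [14]. Han [15] showed that the exponent $1/3$ cannot be lowered.

### Method

We first reduce classification to deciding whether signs attached to the sample points are fair (§2). We then sort the symbols of a larger sample into few groups, in such a way that the tailored classifier's data can be simulated exactly without telling apart the members of a group (§3). Inside a group, a single statistic competes with every symmetric test (§4). Combining $B$ groups costs a factor of about $\sqrt B$ in sample size, and $B\approx n^{1/3}$.

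Several ingredients have precedents. Lemma 5 is a discrete analogue of Gaussian smoothing on lattices [16]. The group experiments are permutation mixtures, as studied in [17]. The lower bound follows the idea of [3] of using about $n^{1/3}$ symbols that can be recognized by their counts. The proof of Theorem 4 starts from the argument of [13].

## 2. Preliminaries

The *affinity* of two laws is $\mathcal A(P,Q)=\sum\sqrt{PQ}$. It is multiplicative over products, and it cannot decrease when the same channel is applied to both laws. Also
$$-2\log\mathcal A(P,Q)\le \mathrm{KL}(P\|Q)\le\log\mathbb E_Q(P/Q)^2.\tag{1}$$

Suppose a test between $P$ and $Q$ has both errors at most $1.05\,\delta$, where $\delta\le1/3$. Then $\mathcal A^2\le1-\mathrm{TV}^2\le\min(0.91,4.2\delta)\le\delta^{1/20}$, so
$$\mathcal A(P,Q)\le\delta^{1/40}.\tag{2}$$

A *sign* is a $\pm1$-valued random variable. A sign with mean ε has KL divergence at most $\varepsilon^2$ from a fair sign.

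A *normalized sum* is a sum of $k$ independent signs divided by $\sqrt k$. If $Z$ is one, with mean μ, then $\mathbb Ee^{tZ}\le e^{t\mu+t^2/2}$ for all real $t$, by Hoeffding's lemma. If $Z'$ is an independent copy, it follows that
$$\mathbb Ee^{tZ^2/2}\le(1-t)^{-1/2}e^{t\mu^2/(2-2t)}\qquad(0\le t<1),\tag{3}$$
$$\mathbb Ee^{tZZ'}\le(1-t^2)^{-1/2}e^{t\mu^2/(1-t)}\qquad(|t|<1).\tag{4}$$
The right sides are the values for $N(\mu,1)$ variables. To obtain (3), write $e^{tZ^2/2}=\mathbb E_g e^{\sqrt t gZ}$ with $g$ standard normal. To obtain (4), replace $Z$ and then $Z'$ by a Gaussian.

**Lemma 5.** *Let $V$ be binomial or Poisson with variance $v$, let $0<\gamma\le1/10$, and let $h$ be a positive integer. If $h=1$ or $h^2\log(1/\gamma)\le4v$, then for every integer $k$,*
$$|h\Pr(V\equiv k \bmod h)-1|\le\gamma .$$

*Proof.* The case $h=1$ is trivial. For both families, $|\mathbb Ee^{itV}|\le e^{-2v\sin^2(t/2)}$. By Fourier inversion on $\mathbb Z_h$, the left side is at most
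$$\sum_{j=1}^{h-1}e^{-2v\sin^2(\pi j/h)}\le2\sum_{j\ge1}e^{-8vj^2/h^2}\le2\sum_{j\ge1}\gamma^{2j}\le\gamma.\qquad\square$$

**Labelled samples.** Given $X\sim p^M$ and $Y\sim q^M$, draw independent fair signs $\sigma_1,\dots,\sigma_M$. Put $I_t=X_t$ if $\sigma_t=1$, and $I_t=Y_t$ otherwise. We call $(I_t,\sigma_t)_{t\le M}$ a *labelled sample*.

The symbols $I_t$ are i.i.d. from $r=(p+q)/2$. Given the symbols, the signs are independent, and a sign attached to symbol $i$ has mean
$$\varepsilon_i=\frac{p_i-q_i}{p_i+q_i}.$$

**Lemma 6.** *Let $e^{-n}\le\delta\le1/3$, $s\ge1$ and $M\ge40sn$. Keep each point of a labelled sample of size $M$ independently with probability $1/s$. Let σ be the kept signs, and let $\sigma'$ be as many fresh fair signs. Suppose a fixed classifier for length $n$ has error at most δ on $(p,q)$. Let $V$ be the sequence of kept symbols. Then*
$$\mathcal A\big(\mathrm{Law}(V,\sigma),\mathrm{Law}(V,\sigma')\big)\le\delta^{1/80}.$$
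*If the classifier is symmetric, the same holds when $V$ is only the pattern of the kept symbols. The pair $(p,q)$ may be random, provided the error bound holds for each of its values.*

*Proof.* Let $P_1=\mathrm{Law}(V,\sigma,\sigma')$ and $P_2=\mathrm{Law}(V,\sigma',\sigma)$. Under either law each point carries two signs. Form three samples from the points with signs $(+,+)$, $(-,-)$ and $(+,-)$. They are independent samples from $p,q,p$ under $P_1$, and from $p,q,q$ under $P_2$.

Each sample has a binomial size with mean at least $10n$. That size is below $n$ with probability at most $e^{n-10n(1-1/e)}\le\delta/60$. Running the classifier on the first $n$ points of each sample therefore tests $P_1$ against $P_2$ with errors at most $1.05\,\delta$.

Let $a(V)$ be the affinity between the law of σ given $V$ and the uniform law. Given $V$, both $P_1$ and $P_2$ are products of these two laws, in opposite orders. By (2),
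$$\mathbb E\,a(V)^2=\mathcal A(P_1,P_2)\le\delta^{1/40}.$$
The affinity in the statement is $\mathbb E\,a(V)$, so Cauchy–Schwarz finishes the proof. □

## 3. Grouping the symbols

Fix $M\ge s\ge640$ and put $b=(M/s)^{1/6}\ge1$.

**Lemma 7.** *There is a randomized rule that assigns to each count $T\ge1$ a type $(w,\nu)$, and possibly the mark "isolated". Here $w\in\{1,\dots,T\}$, and ν is a law on the nonnegative integers with mean at most $8w/s$. The rule has the following properties.*

1. *Drawing a type and then a number from ν gives exactly $\mathrm{Bin}(T,1/s)$.*
2. *The law ν is binomial unless the count is isolated. If $w=1$, then $T=1$, $\nu=\mathrm{Bin}(1,1/s)$, and the count is not isolated.*
3. *Apply the rule independently to symbols whose counts sum to $M$. Let each isolated symbol form its own group, and group the other symbols by type. Then the number $B$ of groups satisfies*
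$$\mathbb Ee^{tB}\le e^{Ct(sb+b^2)}\qquad(0\le t\le1).$$

*Proof.* Let $w_0$ be the largest power of two that is at most $T$. Put $\mu=w_0/s$, so that $s\mu\le T<2s\mu$.

*Small counts:* $\mu<3b$. Assign the type $(T,\mathrm{Bin}(T,1/s))$. There are at most $6sb$ such types.

*Large counts:* $\mu\ge3b$ and $\mu>b^4/10$. Assign the same type and isolate the symbol. There are at most $10M/(sb^4)=10b^2$ such symbols.

*Middle counts:* $3b\le\mu\le b^4/10$. Put
$$\gamma=\mu/b^4,\qquad h=\big\lfloor\sqrt{\mu/\log(1/\gamma)}\big\rfloor .$$
Since $\log(1/\gamma)\le3\log b\le\mu$, we have $h\ge1$ and $e^{-\mu}\le\gamma$. For each multiple $W$ of $h$ in $[0,16\mu]$, assign the type $(w_0,\mathrm{Bin}(W,1/2))$ with probability
$$\pi_W=(1-2\gamma)\,h\,\mathrm{Bin}(T,2/s;W).$$
These laws have mean at most $8\mu=8w_0/s$.

Let $\rho=1-\sum_W\pi_W$. The law $\mathrm{Bin}(T,2/s)$ has variance at least μ, so Lemma 5 applies to it. A Chernoff bound gives $h\Pr(\mathrm{Bin}(T,2/s)>16\mu)\le he^{-9\mu}\le\gamma$. Hence
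$$(1-2\gamma)^2\le\sum_W\pi_W\le(1-2\gamma)(1+\gamma),$$
and so $\gamma\le\rho\le4\gamma$.

Next use the trinomial identity
$$\mathrm{Bin}(T,\tfrac2s;W)\,\mathrm{Bin}(W,\tfrac12;k)=\mathrm{Bin}(T,\tfrac1s;k)\,\mathrm{Bin}(T-k,\tfrac1{s-1};W-k).$$
For $k\le16\mu\le T/2$, the last binomial has variance at least $\mu/4$. Summing over $W$ and applying Lemma 5 gives
$$\sum_W\pi_W\,\mathrm{Bin}(W,\tfrac12;k)\le(1-2\gamma)(1+\gamma)\,\mathrm{Bin}(T,\tfrac1s;k)\le\mathrm{Bin}(T,\tfrac1s;k).$$
For $k>16\mu$ the left side is zero. Therefore
$$\nu_T=\rho^{-1}\Big(\mathrm{Bin}(T,1/s)-\sum_W\pi_W\mathrm{Bin}(W,1/2)\Big)$$
is a probability law. With the remaining probability ρ, assign the type $(w_0,\nu_T)$ and isolate the symbol. By Jensen's inequality, the mean of $\nu_T$ is at most
$$\log\sum_k\nu_T(k)e^k\le\log\big(\gamma^{-1}e^{(e-1)T/s}\big)\le5\mu .$$

Properties 1 and 2 hold by construction. For property 3, each value of $w_0$ yields at most
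$$1+16\mu/h\le33\,b^2\sqrt{\gamma\log(1/\gamma)}$$
non-isolated middle types. The possible values of γ form a geometric sequence of ratio 2 in $(0,1/10]$, so the total is at most $Cb^2$.

Finally, the number of isolated middle symbols is a sum of independent indicators. Its mean is at most $\sum_i4T_i/(sb^4)=4b^2$. Its moment generating function at $t\le1$ is thus at most $e^{8tb^2}$. □

Apply this rule to the symbol counts of a labelled sample of size $M$. Let Γ consist of the symbols $I_1,\dots,I_M$ together with the types and groups. Given Γ, the signs are still independent with means $\varepsilon_{I_t}$.

For a group $g$ with $m$ symbols and type $(w,\nu)$, define the *group experiment* as follows.

1. Place the $m$ symbols in $m$ slots by a hidden uniformly random bijection.
2. Draw $K_1,\dots,K_m$ i.i.d. from ν.
3. If slot $j$ holds symbol $i$, let it display $K_j$ independent signs of mean $\varepsilon_i$.

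Let $a_g$ be the affinity between the law of the display and its law when all signs are fair. Put $D_g=-2\log a_g$.

**Lemma 8.** *If $(p,q)$ is $(n,\delta)$-classifiable, $e^{-n}\le\delta\le1/3$ and $M\ge40sn$, then*
$$\mathbb E_\Gamma\prod_ga_g\le\delta^{1/80}.$$

*Proof.* Consider observing Γ and then independent displays from all groups. The left side is the affinity between this experiment and its version with fair signs.

Apply the following channel. Regard each slot as a distinct symbol and each displayed sign as a point with that symbol. Put all points in uniformly random order, and output their pattern and signs.

By Lemma 7(1), given $I_1,\dots,I_M$, the numbers of points from the different symbols are independent $\mathrm{Bin}(T_i,1/s)$. Moreover, a thinned sample is exchangeable given its length. So the output has the law of $(V,\sigma)$ in Lemma 6, with $V$ the pattern. With fair signs it has the law of $(V,\sigma')$. The channel cannot decrease affinity, so Lemma 6 gives the claim. □

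## 4. A statistic for one group

Condition on Γ and fix a group with symbols $1,\dots,m$ and type $(w,\nu)$. Each of these symbols occurs at least $w$ times in the labelled sample. We use the signs of its first $w$ occurrences.

**Proposition 9.** *There is a positive function $S_g$ of these $mw$ signs, depending only on $m,w,s$, such that $\mathbb ES_g\le1$ when the signs are fair. For arbitrary means $\varepsilon_1,\dots,\varepsilon_m$,*
$$\log\mathbb E S_g^{-1}\le-cD_g+\begin{cases}C/s^2,&w\ge2,\\ C/s,&w=1.\end{cases}$$

We use the notation
$$x_i=w\varepsilon_i^2,\qquad y=\frac wm\Big(\sum_i\varepsilon_i\Big)^2,$$
$$g_\theta(x)=x\min(1,\theta e^{x/80}),\qquad \theta(u)=\min\Big(\frac12,\frac u{\sqrt m}\Big),\qquad H(u)=\sum_ig_{\theta(u)}(x_i),$$
$$D'=\inf_{u>0}\Big[\frac{H(u)}s+\frac{H(u)^2}{s^2u^2}\Big].$$

### 4.1 The information in the group experiment

**Lemma 10.** *Always $D_g\le C(y/s+D')$. If $w=1$, then also $D_g\le(y+7)/s$.*

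*Proof.* Let $\kappa\le8w/s$ be the mean of ν. Put $v_i=\sqrt\kappa\,\varepsilon_i$, so that $v_i^2\le8x_i/s$.

Revealing the slots of a set $R$ of symbols can only decrease the affinity. After this revelation the experiment factors into one experiment for each $i\in R$ and the group experiment of $R^c$. By (1), a single symbol contributes at most $\kappa\varepsilon_i^2$. Writing $D(R^c)$ for the value of $D_g$ for the subgroup $R^c$, we get
$$D_g\le\sum_{i\in R}v_i^2+D(R^c).\tag{5}$$
In particular $D_g\le8\sum_ix_i/s$. If $m=1$, this is $8y/s$ and the first claim holds. So assume $m\ge2$. Then ν is binomial, and $\mathbb E(1+t)^{K_j}\le e^{\kappa t}$ for $t\ge-1$.

*A second moment bound.* Consider the group experiment of a set $J$ of symbols. Expand the square of its likelihood ratio using two independent bijections $\pi,\pi'$. Under fair signs, the second moment is
$$\mathbb E\prod_j(1+\varepsilon_{\pi(j)}\varepsilon_{\pi'(j)})^{K_j}\le\mathbb E_\tau\exp\Big(\sum_{i\in J}v_iv_{\tau(i)}\Big),$$
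where τ is a uniform permutation of $J$.

The coordinates of a uniformly permuted vector are negatively associated [18]. Thus, for nonnegative functions of distinct coordinates that are all increasing, or all decreasing, the mean of the product is at most the product of the means. Separate the indices with $v_i\ge0$ from those with $v_i<0$ by Cauchy–Schwarz, and apply this fact to each part. The last display is then at most
$$\prod_{i\in J}\Big(\frac1{|J|}\sum_{j\in J}e^{2v_iv_j}\Big)^{1/2}.$$
Now use (1), $\log t\le t-1$, and $e^{2v_iv_j}-1\le2v_iv_j+2v_i^2v_j^2e^{v_i^2+v_j^2}$. This gives
$$D(J)\le\frac1{|J|}\Big[\Big(\sum_Jv_i\Big)^2+\Big(\sum_Jv_i^2e^{v_i^2}\Big)^2\Big].\tag{6}$$

*Choice of $R$.* Fix $u>0$, and write $\theta=\theta(u)$ and $H=H(u)$. If $\theta=1/2$, then $\sum_ix_i\le2H$, so $D_g\le16H/s$.

Otherwise $m\theta^2=u^2$. Let $R=\{i:\theta e^{x_i/80}>1\}$, so that $\sum_Rx_i\le H$. The set $R$ holds the largest values $x_i$. If $|R|>m/2$, it follows again that $\sum_ix_i\le2H$ and $D_g\le16H/s$.

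If $|R|\le m/2$, then
$$\Big(\sum_{R^c}v_i\Big)^2\le2\Big(\sum_{i=1}^mv_i\Big)^2+2|R|\sum_Rv_i^2\le\frac{16my+8mH}{s}.$$
Also, since $s\ge640$,
$$\sum_{R^c}v_i^2e^{v_i^2}\le\frac8s\sum_{R^c}x_ie^{x_i/80}\le\frac{8H}{s\theta}.$$
So (5) and (6) give $D_g\le C\big(y/s+H/s+H^2/(su)^2\big)$. Taking the infimum over $u$ proves the first claim.

*The case $w=1$.* Here $K\sim\mathrm{Bin}(m,1/s)$ slots display one sign each. Condition on the set of these slots, and suppose $K\le m/2$. Their symbols are drawn without replacement.

After $j\le m/2$ draws, the average of $\varepsilon_i$ over the remaining symbols has squared mean $y/m$ and variance at most $j/(m-j)^2\le2/m$. By the chain rule and convexity of KL, the displayed signs have divergence at most $K(y+2)/m$ from fair signs.

We have $\Pr(K>m/2)\le2/s$ and $\mathbb E[K\mid K\le m/2]\le m/s$. By (1) and Jensen's inequality, $a_g\ge(1-2/s)e^{-(y+2)/(2s)}$. This gives the second claim. □

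### 4.2 One symbol

Let $w\ge2$. Let $z$ be the normalized sum of $w$ signs of mean ε, and put $x=w\varepsilon^2$. Define
$$f=e^{z^2/8}\big/\,\mathbb E_0e^{z^2/8},$$
where $\mathbb E_0$ refers to fair signs. By (3), the denominator lies in $[1,2]$.

**Lemma 11.** *For $0<\theta\le1/2$,*
$$\log\mathbb E(1-\theta+\theta f)^{-1}\le C\theta^2-c\,g_\theta(x).$$

*Proof.* Let $x_0$ be a large absolute constant.

Suppose $x\le x_0$. Each moment $\mathbb Ez^{2k}$ is a polynomial in $\varepsilon^2$ with nonnegative coefficients, and $\mathbb Ez^2=1+(w-1)\varepsilon^2$. Expanding the exponential gives $\mathbb Ef\ge1+x/32$. By (3), $\mathbb Ef^2\le C$.

Since $(1+t)^{-1}\le1-t+2t^2$ for $t\ge-1/2$, the expectation in the lemma is at most $1-\theta x/32+C\theta^2$. This suffices, because $g_\theta(x)\le e^{x_0/80}\theta x$.

Suppose $x>x_0$. Except with probability $e^{-x/8}$, we have $|z|\ge\sqrt x/2$, and hence $f\ge A:=e^{x/32}/2$. Therefore
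$$\mathbb E(1-\theta+\theta f)^{-1}\le\frac{1+e^{-x/8}\theta A/(1-\theta)}{1-\theta+\theta A}\le\frac{1+\theta}{1-\theta+\theta A}\le\frac1{1+\theta e^{x/40}},$$
where the last step holds for $x_0$ large.

Put $t=\min(1,\theta e^{x/80})$. By concavity of the logarithm,
$$\log(1+\theta e^{x/40})\ge\log(1+te^{x/80})\ge t\log(1+e^{x/80})\ge g_\theta(x)/80.\qquad\square$$

### 4.3 Proof of Proposition 9

*The case $w=1$.* Let $Z$ be the normalized sum of the $m$ signs, so that $(\mathbb EZ)^2=y$. Put
$$S_g=(1-1/s)^{1/2}e^{Z^2/(2s)}.$$
Its mean under fair signs is at most 1, by (3). Since $Z^2\ge y/2-(Z-\mathbb EZ)^2$, the argument for (3), applied to $Z-\mathbb EZ$, gives $\mathbb ES_g^{-1}\le(1-1/s)^{-1}e^{-y/(4s)}$. Now apply Lemma 10.

*The case $w\ge2$.* We combine two statistics.

The first detects $y$. Let $Z$ be the normalized sum of $\lfloor w/2\rfloor$ signs from each symbol. Form $Z'$ in the same way from a disjoint set of signs. These are independent copies, and $(\mathbb EZ)^2\ge y/3$. Put
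$$F_1=(1-s^{-2})^{1/2}e^{ZZ'/s}.$$
By (4), $\mathbb E_0F_1\le1$ and
$$\log\mathbb EF_1^{-1}\le2/s^2-y/(6s).\tag{7}$$

The second detects $D'$. Let $f_i$ be the variable $f$ of §4.2 for symbol $i$. Set
$$u_0=1/s,\quad\beta_0=1-s^{-2},\qquad u_j=2^j\sqrt s,\quad\beta_j=2^{-j}s^{-2}\quad(j\ge1),$$
and define
$$F_2=\sum_{j\ge0}\beta_j\prod_{i=1}^m\big(1-\theta(u_j)+\theta(u_j)f_i\big).$$
Then $\mathbb E_0F_2=1$. Note that $\beta_j\ge e^{-2u_j^2}$ and $m\,\theta(u_j)^2\le u_j^2$. Keeping a single term of the sum and applying Lemma 11 gives, for absolute constants $C_1,c_1$,
$$\log\mathbb EF_2^{-1}\le C_1u_j^2-c_1H(u_j)\qquad\text{for every }j\ge0.\tag{8}$$

Let $j\ge1$ be the least index with $c_1H(u_j)\le(C_1+1)u_j^2$. It exists because $H$ is bounded. Taking $u=u_j$ in the definition of $D'$ gives $D'\le C4^j$. There are two cases.

- If $j\ge2$, then (8) at index $j-1$ gives $\log\mathbb EF_2^{-1}\le-u_{j-1}^2\le-cD'$.
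- If $j=1$, use also $u=u_0$ to get $D'\le\min\{C,\,H(u_0)+H(u_0)^2\}\le CH(u_0)$. Then apply (8) at index 0.

In both cases
$$\log\mathbb EF_2^{-1}\le C/s^2-cD'.\tag{9}$$

Put $S_g=\sqrt{F_1F_2}$. Cauchy–Schwarz gives $\mathbb E_0S_g\le1$. Together with (7) and (9), it also gives $\log\mathbb ES_g^{-1}\le C/s^2-c(y/s+D')$. Lemma 10 completes the proof. □

## 5. Proof of Theorem 2

Define $S_{M,s}=\prod_gS_g$. The factors are independent given Γ. If $p=q$, all signs are fair given Γ, so $\mathbb ES_{M,s}\le1$.

Now assume the hypotheses of Lemma 8. At most one group has $w=1$. By Proposition 9, for an absolute constant $c\le1/2$,
$$\mathbb E[S_{M,s}^{-1}\mid\Gamma]\le e^{C/s+CB/s^2}\Big(\prod_ga_g\Big)^{c}.$$
Cauchy–Schwarz and Jensen's inequality give
$$\mathbb ES_{M,s}^{-1}\le e^{C/s}\big(\mathbb Ee^{2CB/s^2}\big)^{1/2}\Big(\mathbb E\prod_ga_g\Big)^c .$$
Once $s$ exceeds an absolute constant, Lemmas 7(3) and 8 yield
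$$\log\mathbb ES_{M,s}^{-1}\le C_2\Big(\frac bs+\frac{b^2}{s^2}\Big)-c_2L.\tag{10}$$

It remains to choose $s$ without knowing $L$. Let $A$ and the integer $k$ be large absolute constants. Split the data into $k$ independent labelled samples of size $M=\lfloor N/k\rfloor$. Put
$$s_j=A\max\{1,(M/8^j)^{1/7}\},\qquad S_N=\sum_j2^{-j-1}\prod_{l=1}^kS^{(l)}_{M,s_j}.$$
Here $S^{(l)}$ is computed from the $l$-th sample, and the sum is over $j\ge0$ with $2^j\le M$ and $s_j\le M$. If there is no such $j$, put $S_N=1$. Part 1 of the theorem is immediate.

For part 2, choose $j\ge0$ with $2^j\le L<2^{j+1}$. The condition $M\ge40s_jn$ is equivalent to
$$M\ge40An\quad\text{and}\quad M\ge(40An)^{7/6}2^{-j/2}.$$
Both follow from the hypothesis on $N$. Since also $L\le n$, this $j$ occurs in the sum.

For $s=s_j$ we have
$$b^2/s^2=M^{1/3}s^{-7/3}\le A^{-7/3}L.$$
Since $L\ge1$, for large $A$ the right side of (10) is at most $-c_2L/2$. For large $k$ it follows that
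$$\mathbb ES_N^{-1}\le2L\,e^{-kc_2L/2}\le\delta^2/4 .$$
Markov's inequality gives $\Pr(S_N\le2/\delta)\le\delta/2$.

For the running time, there are $O(\log N)$ values of $s_j$. For each, drawing the type of a count $T$ takes $O(T)$ operations. In a group, $\theta(u_j)$ takes $O(\log 2m)$ distinct values, so $S_g$ takes $O(mw+m\log2m)$ operations. The total is $O(N\log^2N)$. □

## 6. The lower bound in Theorem 1

Assume $\log3\le L\le c_0n$, and put $\tau=8\sqrt{L/n}\le0.008$. Suppose a classifier, not necessarily symmetric, has error at most δ with sample length $N$ on every $(n,\delta)$-distinguishable pair. We show that $N\ge c(n+n^{7/6}/\sqrt L)$.

This bounds both $N_{\rm cl}$ and $N_{\rm ct}$ from below, because distinguishable pairs are classifiable and a closeness test yields a classifier.

**The term $n$.** Take $p=(\frac{1+\tau}2,\frac{1-\tau}2)$ and $q=(\frac{1-\tau}2,\frac{1+\tau}2)$. In a labelled sample of size $n$, let $e_t=1$ if $I_t=I_1$, and $e_t=-1$ otherwise. Say "different" if $|\sum_te_t\sigma_t|>2\sqrt{nL}$.

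This test is symmetric. By Hoeffding's inequality it errs with probability at most $2\delta^2\le\delta$, both under $(p,q)$ and under every $(u,u)$. So the pair is $(n,\delta)$-distinguishable. By (2),
$$e^{-N\tau^2}\le(1-\tau^2)^{N/2}=\mathcal A(p^N,q^N)\le\delta^{1/40}.$$
Hence $N\ge n/2560$.

**The term $n^{7/6}/\sqrt L$.** Let $d$ be the largest even integer that is at most $n^{1/3}/30$. Since $n\ge10^6$, we have $d\ge n^{1/3}/60$. If $d<2L$, the bound already proved suffices. So assume $d\ge2L$.

For $i=1,\dots,d$, put
$$r_i=\frac1d+\frac{i-(d+1)/2}{d^2}\in\Big[\frac1{2d},\frac3{2d}\Big].$$
For $e\in\{\pm1\}^d$ with $e_{2j}=-e_{2j-1}$ for all $j$, define
$$p_i=r_i+\tau e_i/d,\qquad q_i=r_i-\tau e_i/d.$$
Then $e_i\varepsilon_i\in[2\tau/3,2\tau]$.

*Each such pair is $(n,\delta)$-distinguishable.* Take a labelled sample of size $n$, with counts $T_i$. For a count $T$, let $\iota(T)$ be the index for which $nr_\iota$ is nearest to $T$. Say "different" if
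$$\Psi:=\sum_t\sigma_t\,e_{\iota(T_{I_t})}>\sqrt{2nL}.$$
This test is symmetric. Under any $(u,u)$, Ψ is a sum of $n$ independent fair signs, so the error is at most δ.

Under $(p,q)$, let $\Delta=\sum_i|T_i-nr_i|$. Hoeffding's inequality and a union bound over sign vectors give $\Pr(\Delta>2\sqrt{nd})\le2^de^{-2d}\le\delta^2$.

A misidentified symbol has $|T_i-nr_i|\ge n/(2d^2)$, and hence $T_i\le4d\,|T_i-nr_i|$. So when $\Delta\le2\sqrt{nd}$, at most $8\sqrt{nd^3}\le n/20$ points have misidentified symbols. The mean of Ψ given the symbols is then at least
$$\frac{19n}{20}\cdot\frac{2\tau}3-\frac n{20}\cdot2\tau\ge4\sqrt{nL}.$$
By Hoeffding's inequality, the total error is at most $2\delta^2\le\delta$.

*No classifier handles all these pairs with few samples.* Choose $e$ uniformly among the allowed vectors. Apply Lemma 6 with sample length $\max(N,n)$, with $s=1$ and $M=40\max(N,n)$, and with $V$ the full symbol sequence. Note that $V$ is independent of $e$.

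Let $U_j=T_{2j-1}+T_{2j}$, where the counts are those of $V$. Given $V$, the likelihood ratio of the signs against fair signs has second moment
$$\mathbb E_{e,e'}\prod_i(1+\varepsilon_i\varepsilon_i')^{T_i}\le\prod_j\cosh(4\tau^2U_j)\le\exp\Big(8\tau^4\sum_jU_j^2\Big).$$
Also $\mathbb E\sum_jU_j^2\le M+3M^2/d\le4M^2/d$. By (1), Jensen's inequality and Lemma 6,
$$\exp(-16\tau^4M^2/d)\le\delta^{1/80}.$$
Therefore $M\ge cn\sqrt{d/L}\ge cn^{7/6}/\sqrt L$. Since $N\ge n/2560$, we have $M\le CN$. This completes the proof of Theorem 1. □

## 7. Pattern probabilities and profile maximum likelihood

The rounding idea of §3 also gives an approximate factorization of all profile probabilities at once. Below, ω ranges over finite multisets of positive integers. Let $J(\cdot\mid\omega)$ be the law of the multiset obtained by replacing each element $W$ of ω by an independent $\mathrm{Bin}(W,1/2)$ and deleting zeros.

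**Proposition 12.** *For each $n$ and $p$ there is a law $Q_p$ on multisets such that, for every profile φ of length $n$,*
$$e^{-Cn^{1/3}}P_p(\varphi)\le\sum_\omega Q_p(\omega)J(\varphi\mid\omega)\le e^{Cn^{1/3}}P_p(\varphi).\tag{11}$$
*Moreover, for every $\alpha\in(0,1]$,*
$$\sum_\omega\sup_pQ_p(\omega)^\alpha\le\exp(C_\alpha n^{1/3}).\tag{12}$$

*Proof.* Put $\Lambda=n^{2/3}$ and $\gamma(\lambda)=\frac1{10}\min(1,\lambda/\Lambda)$. Let $h(\lambda)$ be the largest power of two that is at most
$$\max\big\{1,\sqrt{\lambda/\log(1/\gamma(\lambda))}\big\}.$$
The function $h$ is nondecreasing. Lemma 5, with these values of $h$ and γ, applies to every Poisson variable of mean at least λ. Note that $(1+\gamma)/(1-\gamma)\le e^{3\gamma}$.

For each symbol with $\lambda_i=np_i>0$, independently let $W_i$ be $\mathrm{Poi}(2\lambda_i)$ conditioned on being divisible by $h(\lambda_i)$. The conditioning is trivial for all but finitely many $i$. Let $Q_p$ be the law of the multiset of nonzero $W_i$.

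*Proof of (11).* For one symbol, with congruences modulo $h(\lambda)$,
$$\Pr(\mathrm{Bin}(W,\tfrac12)=k)=\mathrm{Poi}(\lambda;k)\,\frac{\Pr(\mathrm{Poi}(\lambda)\equiv-k)}{\Pr(\mathrm{Poi}(2\lambda)\equiv0)}.$$
The fraction lies between $e^{-3\gamma(\lambda)}$ and $e^{3\gamma(\lambda)}$. Also $\sum_i\gamma(\lambda_i)\le n^{1/3}/10$.

So the middle term of (11) is within a factor $e^{n^{1/3}}$ of the probability of φ under independent $\mathrm{Poi}(\lambda_i)$ counts. That probability is $P_p(\varphi)\,\mathrm{Poi}(n;n)$, and $1/(e\sqrt n)\le\mathrm{Poi}(n;n)\le1$. This proves (11).

*Proof of (12).* Call an integer $w\ge0$ *regular* if $w\le n^{1/6}$ or $h(w/40)$ divides $w$. Give it the cost $\ell(w)=w/\Lambda$ if it is regular, and $\ell(w)=w$ otherwise. Let $\ell(\omega)$ be the total cost of the elements of ω.

For $t\ge0$, Lemma 5 gives
$$\mathbb Ee^{tW}=e^{2\lambda(e^t-1)}\frac{\Pr(\mathrm{Poi}(2\lambda e^t)\equiv0)}{\Pr(\mathrm{Poi}(2\lambda)\equiv0)}\le e^{2\lambda(e^t-1)+3\gamma(\lambda)}.$$
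In particular, $\mathbb Ee^{W/\Lambda}\le e^{5\lambda/\Lambda}$ and $\mathbb Ee^{3W}\le e^{40\lambda}$.

If $0<W\le40\lambda$, then $h(W/40)$ divides $h(\lambda)$, which divides $W$. So an irregular $W$ exceeds both $40\lambda$ and $n^{1/6}$. It therefore satisfies $e^W\le2(e^{3W}-1)e^{-40\lambda-n^{1/6}}$. Hence
$$\mathbb Ee^{\ell(W)}\le e^{5\lambda/\Lambda}+80\lambda e^{-n^{1/6}}\le e^{C\lambda/\Lambda}.$$
Multiplying over the symbols gives $Q_p(\omega)\le\exp(Cn^{1/3}-\ell(\omega))$ for all $p$ and ω.

It remains to bound
$$\log\sum_\omega e^{-\alpha\ell(\omega)}=\sum_{w\ge1}-\log\big(1-e^{-\alpha\ell(w)}\big).$$
The irregular $w$ contribute at most $C_\alpha$. For regular $w$, use $-\log(1-e^{-\alpha t})\le C_\alpha\min(t^{-1/8},t^{-1})$. Those with $w\le n^{1/6}$ contribute at most $C_\alpha n^{1/6}\Lambda^{1/8}=C_\alpha n^{1/4}$.

Now let $u$ be a power of two and put $\xi=u/\Lambda$. The remaining regular $w\in[u,2u)$ are multiples of $h(u/40)$. There are at most $C\sqrt u\,(1+\xi^{-1/8})$ of them, so they contribute at most
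$$C_\alpha n^{1/3}\,\xi^{1/2}(1+\xi^{-1/8})\min(\xi^{-1/8},\xi^{-1}).$$
The factor depending on ξ is $O(\xi^{1/4})$ for $\xi\le1$ and $O(\xi^{-1/2})$ for $\xi\ge1$. Its sum over $u$ is therefore bounded, and (12) follows. □

**Proof of Theorem 3.** Take $Q(\psi)$ proportional to $\sup_pP_p(\psi)$, which is Shtarkov's estimator. Patterns with the same profile are equally likely under every $p$. Thus
$$e^{R_n}\le\sum_\varphi\sup_pP_p(\varphi)\le e^{Cn^{1/3}}\sum_\omega\sup_pQ_p(\omega)\sum_\varphi J(\varphi\mid\omega)\le e^{C'n^{1/3}},$$
by (11) and by (12) with $\alpha=1$. □

**Proof of Theorem 4.** Fix $p$. Call $u\in\mathcal P$ *far* if $\operatorname{dist}(f(u),f(p))>2\varepsilon$. Let $G(\varphi)$ be the probability that the given estimator, on input φ, is within ε of $f(p)$. Then
$$\sum_\varphi P_p(\varphi)(1-G(\varphi))\le\delta,\qquad\sum_\varphi P_u(\varphi)G(\varphi)\le\delta\quad\text{for far }u.$$
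Put $\bar G(\omega)=\sum_\varphi J(\varphi\mid\omega)G(\varphi)\le1$, where φ ranges over profiles of length $n$. By (11), every far $u$ satisfies $Q_u(\omega)\bar G(\omega)\le e^{Cn^{1/3}}\delta$ for all ω.

Using $P_p(\varphi)\le P_{p_\varphi}(\varphi)$ and then (11) again,
$$\begin{aligned}\Pr\nolimits_p(p_\varphi\text{ is far})&\le\delta+\sum_{\varphi:\,p_\varphi\text{ far}}P_{p_\varphi}(\varphi)G(\varphi)\\&\le\delta+e^{Cn^{1/3}}\sum_\omega\sup_{u\text{ far}}Q_u(\omega)\bar G(\omega)\\&\le\delta+e^{Cn^{1/3}}\big(e^{Cn^{1/3}}\delta\big)^{1-\alpha}\sum_\omega\sup_uQ_u(\omega)^\alpha .\end{aligned}$$
Now apply (12). □

## 8. What remains open

The results determine orders of growth, not leading constants. In particular, they do not give the exact error exponent. Theorem 1 treats training and test samples of equal length, as in [1, 3], and unequal lengths remain open. Theorems 3 and 4 make no claim about computational efficiency.
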